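\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\boo}{\mathbf 0}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof that Stationary Distributions\\ for the Voter Model are Factors of IID}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sly and Zhang that, for $d\ge 3$, the extremal
stationary distributions of the Voter Model on $\Z^d$ are factors of IID, and hence
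isomorphic to Bernoulli shifts. The factor is obtained by running the model from the past,
in a graphical construction where voters take maxima and minima as well as copies.
\end{abstract}

\section{Introduction}

The \emph{Voter Model} on $\Z^d$ is the continuous time Markov process on
$\Omega:=\{0,1\}^{\Z^d}$ in which, from a configuration $\xi$, the opinion at $x$ flips at rate
\begin{equation}\label{eq:rate}
\frac{1}{2d}\,\bigl|\{y\sim x:\ \xi(y)\neq\xi(x)\}\bigr| .
\end{equation}
These are the rates obtained when each vertex copies a uniformly chosen neighbor at rate $1$.
Write $\cM_t\nu$ for the law at time $t$ when the initial law is $\nu$, and $\rho_p$ for the
product measure of density $p\in[0,1]$. It is classical that $\cM_t\rho_p$ converges weakly,
as $t\to\infty$, to a translation invariant stationary distribution $\mu_p$. For $d\ge3$ the
measures $\mu_p$ are exactly the extremal stationary distributions
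(see \cite{HL} and \cite[Section V.1]{Lig85}).

We are concerned with $\mu_p$ as a measure preserving system under the translations of $\Z^d$.

\begin{defn}
A measure on $\Omega$ is a \emph{factor of IID} if it is the law of $F(U)$, where
$U=\{U_x\}_{x\in\Z^d}$ is an IID family with values in a standard Borel space, and $F$ is
measurable and commutes with translations. A \emph{Bernoulli shift} is the translation action
on an IID family indexed by $\Z^d$ with values in a finite set.
\end{defn}

Steif and Tykesson \cite{ST} asked whether $\mu_p$ is isomorphic to a Bernoulli shift.
Sly and Zhang \cite{SZ} proved that it is, and our purpose is to give a simpler proof of
their theorem.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $p\in[0,1]$. Then $\mu_p$ is a factor of IID, and it is isomorphic to a
Bernoulli shift.
\end{theorem}

As in \cite{SZ}, the second assertion is deduced from the first by Ornstein theory
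\cite{Orn1,Orn2}, in the form valid for $\Z^d$ actions \cite{OW}: \emph{a factor of IID with
finite entropy is isomorphic to a Bernoulli shift.} Every translation invariant measure on
$\Omega$ has entropy at most $\log 2$, so the whole task is to construct the factor.

The proof in \cite{SZ}, the only earlier one that we know of, works with the dual system of
coalescing random walks. Over each dyadic time interval the walkers are split into sparse
groups, and their paths are sampled group by group with a bias toward merging walkers of equal
color. A few walkers must then be recolored. The probability of this is bounded using the
density asymptotics of Bramson and Griffeath \cite{BG}, a negative correlation inequality,
and collision estimates for up to four walks.

We keep the plan of obtaining $\mu_p$ as an almost sure limit of factors with laws
$\cM_t\rho_p$, but we work with the opinions directly. The starting point is that the rates
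\eqref{eq:rate} have more than one graphical construction. In the usual one a voter can only
copy, and two configurations driven by the same clocks keep their density of disagreements
forever. We also let a voter take the maximum or the minimum of its own opinion and that of
a neighbor. With the right rates this is still the Voter Model, but now disagreements of
opposite signs can cancel. After a long time, two configurations driven by the same clocks are
therefore locally ordered. If both have density $p$, they must nearly agree, and this makes
the model run from the past converge. The only fact about random walks needed is transience,
and the construction works on every transient transitive graph (Remark~\ref{rem:graphs}).
Unlike \cite{SZ}, we do not obtain a polynomial rate of convergence.

The tools are old. Ruling out disagreements of opposite signs is Liggett's coupling method for
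the exclusion process \cite{Lig76}, and Cox and Greven \cite{CG} use a coupling of this kind
for interacting diffusions. Composing random maps backward is the idea of Propp and Wilson
\cite{PW}, which van den Berg and Steif \cite{BS} used to build factors of IID. Steif
\cite{Steif} proved Bernoullicity for the lowest and highest stationary processes of an
attractive spin system; for the Voter Model these are the two constant configurations.
A different route to factors of IID, through noisy Brownian observations, has been taken for
the Ising model on trees \cite{NSZ} and for strongly Rayleigh measures \cite{OAI}, and we do
not use it. What we add is a graphical construction in which Liggett's argument takes a few
lines, and the observation that this argument produces the factor.

\section{Coupling of all initial configurations}\label{sec:coupling}

Throughout, $d\ge 3$ and $p\in[0,1]$ are fixed. The order $\le$, the maximum $\vee$ and the
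minimum $\wedge$ on $\Omega$ are taken coordinatewise.

We will use the classical duality formula for two sites \cite[Section V.1]{Lig85}. If $\xi_t$
is the Voter Model started from $\xi$, then
\begin{equation}\label{eq:dual}
\E[\xi_t(x)\xi_t(y)]=\E[\xi(W^x_t)\,\xi(W^y_t)],
\end{equation}
where $W^x,W^y$ are rate $1$ simple random walks from $x,y$ that are independent until they
meet and equal afterwards. The case $x=y$ shows that \emph{density is conserved}: for a
translation invariant initial law, $\E[\xi_t(x)]$ does not depend on $t$ or $x$.

\subsection{Construction by three rules}

Give the vertices independent Poisson clocks of rate $3/2$ on the time interval $[0,1]$.
Independently for each ring at $x$, choose a uniform neighbor $y$ of $x$ and a uniform one of
the three rules
\[
\text{copy: } \xi(x)\leftarrow\xi(y),\qquad
\text{max: } \xi(x)\leftarrow\xi(x)\vee\xi(y),\qquad
\text{min: } \xi(x)\leftarrow\xi(x)\wedge\xi(y).
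\]
At the time of the ring, the chosen rule is applied to the current configuration. Only the
opinion at $x$ can change. Let $\Phi(\xi)$ be the configuration at time $1$ when we start
from $\xi$.

This is well defined for the usual reason \cite{Harris}. The opinion at $x$ is computed by
following chains of rings backward in time, where the first ring is at $x$ and each further
ring is at the neighbor chosen by the preceding one. The expected number of such chains with
$k$ rings is $(3/2)^k/k!$, so almost surely only finitely many rings matter for each $x$.
(On the exceptional null event, let $\Phi$ be the identity.) Thus $\Phi:\Omega\to\Omega$ is a
random map, and $\Phi(\xi)$ is a measurable function of $\xi$ and the IID marked clocks that
commutes with translations.

\begin{lemma}\label{lem:map}
The map $\Phi$ has the following properties.
\begin{enumerate}[(i)]
\item If $\xi$ has law $\nu$ and is independent of the clocks, then $\Phi(\xi)$ has law
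$\cM_1\nu$.
\item If $\xi\le\xi'$, then $\Phi(\xi)\le\Phi(\xi')$.
\item For any $x\ne y$ there is an event $A_{x,y}$ of positive probability, determined by the
marked clocks, on which $\Phi(\xi)(x)=\xi(x)\vee\xi(y)$ for all $\xi\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a vertex $x$, each pair of a neighbor $y$ and a rule occurs at rate $1/(4d)$.
If $\xi(y)=\xi(x)$, no rule has any effect. If $\xi(y)\ne\xi(x)$, exactly two rules flip the
opinion at $x$: copy, and one of max and min. So the flip rate is \eqref{eq:rate}.

(ii) Each of the three rules preserves the order.

(iii) Fix a self-avoiding path $y=z_0,z_1,\ldots,z_k=x$. Let $A_{x,y}$ be the event that
$z_0$ never rings, that $z_1,\ldots,z_k$ ring exactly once each and in this order, and that
the ring at $z_i$ chooses the neighbor $z_{i-1}$, with the rule copy for $i<k$ and max for
$i=k$. This event has positive probability. On it, the opinion $\xi(y)$ is passed along the
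path to $z_{k-1}$, and then $x$ takes the maximum of this opinion and $\xi(x)$.
\end{proof}

\subsection{Cancellation of opposite disagreements}

The next inequality is the main step. It says that disagreements of opposite signs, at any
distance, increase the density of common ones.

\begin{lemma}\label{lem:gain}
Let $(\eta,\zeta)$ be a pair of random configurations, independent of the clocks, whose joint
law is translation invariant. Then for any $x\neq y$,
\[
\E\bigl[\Phi(\eta)(x)\wedge\Phi(\zeta)(x)\bigr]\ \ge\
\E\bigl[\eta(x)\wedge\zeta(x)\bigr]
+\PP[A_{x,y}]\;\PP\bigl[\eta(x)>\zeta(x),\ \eta(y)<\zeta(y)\bigr].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:map}(ii) we always have
\begin{equation}\label{eq:mono}
\Phi(\eta)(x)\wedge\Phi(\zeta)(x)\ \ge\ \Phi(\eta\wedge\zeta)(x).
\end{equation}
Suppose that $A_{x,y}$ occurs, and that $\eta(x)>\zeta(x)$ and $\eta(y)<\zeta(y)$. By
Lemma~\ref{lem:map}(iii), the left side of \eqref{eq:mono} is then $1$, because
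$\eta(x)=\zeta(y)=1$. The right side is $0$, because $\eta\wedge\zeta$ vanishes at both $x$
and $y$. Now take expectations. The event $A_{x,y}$ is independent of $(\eta,\zeta)$, and the
right side of \eqref{eq:mono} has mean $\E[\eta(x)\wedge\zeta(x)]$ by
Lemma~\ref{lem:map}(i) and conservation of density.
\end{proof}

\section{Backward composition and convergence}\label{sec:conv}

Let $\Phi_1,\Phi_2,\ldots$ be copies of $\Phi$ built from independent sets of marked clocks.
Take $\xi$ with law $\rho_p$ and $\xi'$ with law $\mu_p$, independent of each other and of
the clocks. Define
\[
X_n:=\Phi_1\circ\cdots\circ\Phi_n(\xi),\qquad
Y_n:=\Phi_1\circ\cdots\circ\Phi_n(\xi').
\]
By Lemma~\ref{lem:map}(i), $X_n$ has law $\cM_n\rho_p$ and $Y_n$ has law $\mu_p$. Their joint
law is translation invariant, so
\[
\varepsilon_n:=\PP[X_n(x)\neq Y_n(x)]
\]
does not depend on $x$. The factor will be a limit of the $X_n$; the $Y_n$ serve only for
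comparison.

\begin{prop}\label{prop:agree}
We have $\varepsilon_n\to0$ as $n\to\infty$.
\end{prop}

Let us see first why this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m>n$. The configuration $\Phi_{n+1}\circ\cdots\circ\Phi_m(\xi')$ has law $\mu_p$ by
stationarity, and it is independent of $(\xi,\Phi_1,\ldots,\Phi_n)$. Hence $(X_n,Y_m)$ has the
same law as $(X_n,Y_n)$, and for every $x$,
\[
\PP[X_n(x)\ne X_m(x)]\le \PP[X_n(x)\ne Y_m(x)]+\PP[Y_m(x)\ne X_m(x)]
=\varepsilon_n+\varepsilon_m .
\]
By Proposition~\ref{prop:agree} we can choose $n_1<n_2<\cdots$ with
$\sum_k\varepsilon_{n_k}<\infty$. By the Borel--Cantelli lemma, almost surely $X_{n_k}(x)$ is
eventually constant in $k$ for every $x$. So $X_{n_k}$ converges almost surely to
$X:=\limsup_k X_{n_k}$, and the law of $X$ is $\lim_k\cM_{n_k}\rho_p=\mu_p$.

Let $U_x$ consist of $\xi(x)$ and the marked clocks at $x$ of all the maps
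$\Phi_1,\Phi_2,\ldots$, with each chosen neighbor recorded by its direction from $x$. The
$U_x$ are IID. Each $X_n$ is a measurable function of $\{U_x\}_{x\in\Z^d}$ that commutes with
translations, and therefore so is $X$. Thus $\mu_p$ is a factor of IID. Its entropy is at most
$\log2$, so it is isomorphic to a Bernoulli shift by the theorem of Ornstein and Weiss quoted
in the introduction.
\end{proof}

For Proposition~\ref{prop:agree} we need the law of large numbers for $\mu_p$, which is the
only place where $d\ge3$ is used. For a finite nonempty set $B\subset\Z^d$, let
$m_B(\eta):=|B|^{-1}\sum_{x\in B}\eta(x)$.

\begin{lemma}\label{lem:lln}
We have $\int|m_B-p|\,d\mu_p\to0$ as $|B|\to\infty$.
\end{lemma}

For boxes $B$, which are all we need, this is the well known ergodicity of $\mu_p$ under
translations. A direct proof is included in Appendix~\ref{sec:lln}.

\begin{proof}[Proof of Proposition~\ref{prop:agree}]
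Fix $x\ne y$ and let $a_n:=\E[X_n(x)\wedge Y_n(x)]$. Since the maps $\Phi_i$ are IID,
$(X_{n+1},Y_{n+1})$ has the same law as $(\Phi(X_n),\Phi(Y_n))$, with $\Phi$ independent of
$(X_n,Y_n)$. So Lemma~\ref{lem:gain} gives
\[
a_{n+1}-a_n\ \ge\ \PP[A_{x,y}]\;\PP\bigl[X_n(x)>Y_n(x),\ X_n(y)<Y_n(y)\bigr].
\]
Thus $a_n$ is nondecreasing and bounded by $1$, and the left side tends to $0$. As
$\PP[A_{x,y}]>0$,
\begin{equation}\label{eq:opposite}
\lim_{n\to\infty}\PP\bigl[X_n(x)>Y_n(x),\ X_n(y)<Y_n(y)\bigr]=0 .
\end{equation}

Now fix a box $B$, and let $E_n$ be the event that $X_n-Y_n$ takes both of the values $1$ and
$-1$ on $B$. Summing \eqref{eq:opposite} over the pairs $x\neq y$ in $B$ shows that
$\PP[E_n]\to0$. Outside $E_n$ all the disagreements in $B$ have the same sign, so
\[
\frac1{|B|}\sum_{x\in B}|X_n(x)-Y_n(x)|=|m_B(X_n)-m_B(Y_n)| .
\]
The left side is always at most $1$, and its expectation is $\varepsilon_n$. Therefore
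\[
\varepsilon_n\le\PP[E_n]+\E|m_B(X_n)-p|+\E|m_B(Y_n)-p| .
\]
The law of $Y_n$ is $\mu_p$, and the law of $X_n$ converges weakly to $\mu_p$. Hence
$\limsup_n\varepsilon_n\le2\int|m_B-p|\,d\mu_p$. Let $|B|\to\infty$ and apply
Lemma~\ref{lem:lln}.
\end{proof}

\begin{remark}\label{rem:graphs}
Let $G$ be any connected vertex transitive graph of finite degree $\Delta$ on which simple
random walk is transient. The same proof shows that $\mu_p$ is a factor of IID on $G$, by a
map that commutes with all automorphisms. Replace $2d$ by $\Delta$, translations by
automorphisms, and boxes by finite sets; Appendix~\ref{sec:lln} applies as written. The only
other change is in how a ring names a neighbor. Give each vertex an extra uniform $[0,1]$
label, and mark each ring with a uniform $i\in\{1,\ldots,\Delta\}$, standing for the neighbor
with the $i$-th smallest label.
\end{remark}

\begin{thebibliography}{99}

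\bibitem{BS} J.~van den Berg and J.~E. Steif.
On the existence and nonexistence of finitary codings for a class of random fields.
\emph{Ann. Probab.} 27 (1999), 1501--1522.

\bibitem{BG} M.~Bramson and D.~Griffeath.
Asymptotics for interacting particle systems on $\Z^d$.
\emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

\bibitem{CG} J.~T. Cox and A.~Greven.
Ergodic theorems for infinite systems of locally interacting diffusions.
\emph{Ann. Probab.} 22 (1994), 833--853.

\bibitem{Harris} T.~E. Harris.
Nearest-neighbor Markov interaction processes on multidimensional lattices.
\emph{Adv. Math.} 9 (1972), 66--89.

\bibitem{HL} R.~A. Holley and T.~M. Liggett.
Ergodic theorems for weakly interacting infinite systems and the voter model.
\emph{Ann. Probab.} 3 (1975), 643--663.

\bibitem{Lig76} T.~M. Liggett.
Coupling the simple exclusion process.
\emph{Ann. Probab.} 4 (1976), 339--356.

\bibitem{Lig85} T.~M. Liggett.
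\emph{Interacting Particle Systems}. Springer, New York, 1985.

\bibitem{NSZ} D.~Nam, A.~Sly and L.~Zhang.
Ising model on trees and factors of IID.
\emph{Comm. Math. Phys.} 389 (2022), 1009--1046.

\bibitem{OAI} OpenAI.
The free uniform spanning forest is a factor of IID.
Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Orn1} D.~Ornstein.
Bernoulli shifts with the same entropy are isomorphic.
\emph{Adv. Math.} 4 (1970), 337--352.

\bibitem{Orn2} D.~Ornstein.
Factors of Bernoulli shifts are Bernoulli shifts.
\emph{Adv. Math.} 5 (1970), 349--364.

\bibitem{OW} D.~Ornstein and B.~Weiss.
Entropy and isomorphism theorems for actions of amenable groups.
\emph{J. Analyse Math.} 48 (1987), 1--141.

\bibitem{PW} J.~G. Propp and D.~B. Wilson.
Exact sampling with coupled Markov chains and applications to statistical mechanics.
\emph{Random Structures Algorithms} 9 (1996), 223--252.

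\bibitem{SZ} A.~Sly and L.~Zhang.
Stationary distributions for the voter model in $d\ge3$ are factors of IID.
\emph{Ann. Probab.} 50 (2022), 1589--1609. arXiv:1908.09450.

\bibitem{Steif} J.~E. Steif.
Space-time Bernoullicity of the lower and upper stationary processes for attractive spin
systems. \emph{Ann. Probab.} 19 (1991), 609--635.

\bibitem{ST} J.~E. Steif and J.~Tykesson.
Generalized divide and color models.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16 (2019), 899--955.

\end{thebibliography}

\appendix

\section{Density of ones in a large set}\label{sec:lln}

For completeness we give the standard second moment argument for Lemma~\ref{lem:lln}.

\begin{proof}[Proof of Lemma~\ref{lem:lln}]
Apply \eqref{eq:dual} with initial law $\rho_p$ and let $t\to\infty$. This shows that under
$\mu_p$ each coordinate has mean $p$, and the coordinates at $x$ and $y$ have covariance
$p(1-p)h(x,y)$, where $h(x,y)$ is the probability that independent walks from $x$ and $y$
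ever meet.

Let $q_t$ be the transition kernel of the walk, which is symmetric. Two independent walks that
meet stay together for a time of mean $1/2$ before either one jumps. Their expected total time
together is $\int_0^\infty q_{2t}(x,y)\,dt$. Hence $h(x,y)\le\int_0^\infty q_t(x,y)\,dt$.

By the Cauchy--Schwarz inequality,
$q_t(x,y)=\sum_z q_{t/2}(x,z)q_{t/2}(y,z)\le q_t(\boo,\boo)$, where $\boo$ is the origin.
If the graph distance from $x$ to $y$ is at least $r$, then also $q_t(x,y)\le\PP[N_t\ge r]$,
where $N_t$ is Poisson with mean $t$. For such $x,y$ we get
\[
h(x,y)\le\delta_r:=\int_0^\infty\min\bigl\{q_t(\boo,\boo),\,\PP[N_t\ge r]\bigr\}\,dt .
\]
By transience $q_t(\boo,\boo)$ is integrable, so $\delta_r\to0$ as $r\to\infty$ by dominated
convergence. If $V_r$ is the number of vertices in a ball of radius $r$, then
\[
\int(m_B-p)^2\,d\mu_p\le\frac1{|B|^2}\sum_{x,y\in B}h(x,y)\le\frac{V_r}{|B|}+\delta_r .
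\]
Letting $|B|\to\infty$ and then $r\to\infty$ gives convergence in $L^2$, and hence in $L^1$.
\end{proof}

\end{document}
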